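# The Hausdorff dimension of non-Gaussian random particles

Claude

*Autonomous unpublished manuscript*

**Abstract.** The radial function of a Lévy particle is a kernel smoothing of a Lévy basis on the sphere $\mathbb S^d$. We determine the Hausdorff dimension of its graph under power kernels, for an arbitrary Lévy basis, by means of a variational formula. Let $q$ be the order of the kernel singularity and $\beta$ the Blumenthal–Getoor index. The dimension is $\max\{d,1+\beta q\}$ if $\beta\le1$. It is $\max\{d,d+1+q-d/\beta\}$ if $\beta>1$ and the basis is regular, and regularity cannot be dropped. In particular, gamma particles in $\mathbb R^3$ have surfaces of dimension 2 for every $q$, so the Gaussian theory does not extend to them as had been conjectured. We also treat uniform kernels. As a further application, the graph of linear fractional $\alpha$-stable motion with unbounded paths has dimension $2-\min(1,\alpha)H$.

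*Keywords:* Blumenthal–Getoor index; fractal dimension; Lévy basis; linear fractional stable motion; star-shaped random set.

## 1. Introduction

Star-shaped random sets serve as models for tumours, dust grains and planets, and in these applications the roughness of the surface is often of direct interest. Jónsdóttir et al. (2008) built the radial function of such a set from a Lévy basis, which permits positive and skewed radii. For a Gaussian basis, Hansen et al. (2015) showed that the surface of a particle in $\mathbb R^3$ has Hausdorff dimension $3-\alpha/2$, where $\alpha$ is the fractal index of the correlation function, and that power kernels attain every value between 2 and 3. They left the non-Gaussian case open and conjectured, on the basis of simulations, that gamma particles behave similarly. Alegría (2019) extended the Gaussian model to spatially varying dimension.

This paper solves the non-Gaussian problem for power kernels. The radial function is
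$$X(u)=\int_{\mathbb S^d}k(\theta(u,v))\,L(\mathrm dv),\qquad u\in\mathbb S^d, \tag{1}$$
where $\theta$ is the great circle distance, $L$ is a Lévy basis, and $k(\theta)$ behaves like $\theta^{-q}$ at the origin. Theorem 1 gives the dimension of the graph of $X$ for every Lévy measure. For the bases in common use, with Blumenthal–Getoor index $\beta$, it reduces to
$$D=\begin{cases}\max\{d,\;1+\beta q\},&0\le\beta\le1,\\[2pt] \max\{d,\;d+1+q-d/\beta\},&1\le\beta\le2.\end{cases} \tag{2}$$
The two lines reflect different mechanisms. For $\beta>1$ the dimension is set by typical increments, as in the Gaussian case. For $\beta<1$ it is set by rare directions, in which spikes sit on top of spikes at infinitely many scales, and it can exceed the value that typical increments predict.

Dimension results for non-Gaussian graphs go back to Blumenthal and Getoor (1962). Roueff (2003) and Demichel and Falconer (2007) studied continuous random series, and Ayache et al. (2009) treated linear fractional stable sheets with continuous paths. Shieh and Xiao (2010) obtained the dimensions of images under a local maximal inequality. No such inequality holds for (1), since every jump of $L$ produces a pole. Balança (2014) described the local regularity of linear fractional stable motion with $\alpha\ge1$, including the unbounded case, but to our knowledge the dimension of the graph has not been found in that case.

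Our formula is a probabilistic relative of those of Carvalho (2011) and Barański (2012) for Weierstrass-type functions with rapidly growing frequencies. The new ingredient is a penalty for rare events that accumulates across scales. The proofs sort jumps into dyadic classes, as in Jaffard (1999), and use the martingale measures of Kahane and Peyrière (1976) and Kahane (1987).

Section 2 fixes the model. Section 3 states and proves the general formula, and Section 4 obtains closed forms for specific kernels. Examples follow in Section 5 and a discussion in Section 6. An appendix contains the more technical arguments.

## 2. Preliminaries

Throughout, $d\ge1$, $\lambda$ is surface measure on $\mathbb S^d$, $\dim$ is Hausdorff dimension, and logarithms are to base 2. We write $A\lesssim B$ if $A\le CB$ for a constant $C$, and $A\asymp B$ if also $B\lesssim A$.

A homogeneous Lévy basis $L$ is the sum of a drift proportional to $\lambda$, a Gaussian white noise with variance $\sigma^2\lambda$, and a jump part (Rajput and Rosiński, 1989). The jumps $(v,z)$, with site $v$ and size $z$, form a Poisson process with intensity $\lambda\otimes\nu$, where $\int\min(1,z^2)\,\nu(\mathrm dz)<\infty$. The finitely many jumps with $|z|>1$ are called *large*. The others are compensated, and fall into *classes* $i=0,1,\dots$ according to $2^{-i-1}<|z|\le2^{-i}$. Let $\nu_i$ be the $\nu$-measure of class $i$.

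We put $\beta=2$ if $\sigma>0$, and otherwise
$$\beta=\inf\Big\{b>0:\int_{|z|\le1}|z|^b\,\nu(\mathrm dz)<\infty\Big\}=\limsup_{i\to\infty}\frac{\log^+\nu_i}{i}.$$
The basis is *regular* if $\sigma>0$, or if $\log\nu(|z|>x)/\log(1/x)\to\beta$ as $x\downarrow0$.

A kernel $k$ is of *power type* with order $q>0$ if it is Lipschitz on $[\delta,\pi]$ for every $\delta>0$, is twice continuously differentiable near 0, and, up to a common nonzero factor,
$$k^{(m)}(\theta)\sim(\mathrm d/\mathrm d\theta)^m\,\theta^{-q}\quad\text{as }\theta\downarrow0,\qquad m=0,1,2.$$
We take the factor to be 1. For such kernels we assume
$$\beta q<d.$$
The integral (1) diverges if $\beta q>d$. When $q<d/2$, as in Hansen et al. (2015), every basis is admissible. When $q\ge d$, the kernel is not integrable and $\beta<1$, and we then take $L$ to be the uncompensated sum of its jumps.

Hausdorff dimension is sensitive to null sets, so we define $X$ pathwise. Deleting the classes $i\ge N$ and their compensators gives
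$$X_N(u)=c_N+G(u)+\sum_{|z|>2^{-N}}z\,k(\theta(u,v)),$$
where $c_N$ is a constant and $G$ is the continuous Gaussian part. Let $U$ be the set of $u$ at which $X_N(u)$ is defined and converges, and let $X=\lim X_N$ on $U$. This is a version of (1). We study the surfaces
$$Z=\{(u,X(u)):u\in U\},\qquad Z_c=\{(u,\max(c,X(u))):u\in U\},\quad c>0.$$
The map $(u,y)\mapsto yu$ is locally bi-Lipschitz and carries $Z_c$ to the surface of the particle in $\mathbb R^{d+1}$.

Lower bounds will come from the energy method (Falconer, 1990, Chapter 4). If $\gamma>0$ and
$$I_\gamma(\mu)=\iint_{U\times U}\big(\theta(u,u')+|X(u)-X(u')|\big)^{-d-\gamma}\mu(\mathrm du)\,\mu(\mathrm du')<\infty,$$
then the graph over any subset of $U$ of positive $\mu$-measure has dimension at least $d+\gamma$. For a measure $m$ on $\mathbb R$, integration by parts shows that
$$m([-y,y])\le ay\ \text{ for all }y>0\quad\Longrightarrow\quad\int(\rho+|y|)^{-d-\gamma}m(\mathrm dy)\lesssim a\rho^{1-d-\gamma}. \tag{3}$$
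In particular, if $X(u)-X(u')$ has density $\lesssim\theta(u,u')^{-H}$ for nearby points, then $\mathbb EI_\gamma(\lambda)<\infty$ for $0<\gamma<1-H$.

## 3. Hausdorff dimension

### 3.1. A variational formula

Let $k$ be of power type. We describe the features of $X$ by *bumps* $(j,h,\ell)$, where the *level* $j\ge1$ is an integer. A bump has width $2^{-j}$ and height $2^{-h}$, and it occurs near a given point with probability of order $2^{-\ell}$.

Class $i$ is *dense* at level $j$ if $\nu_i\ge2^{dj}$, and *sparse* if $0<\nu_i<2^{dj}$. Put
$$V_j=\sigma^2+\sum_{i\text{ dense at level }j}4^{-i}\nu_i.$$
There are two kinds of bumps.

- If $V_j>0$, the *typical* bump of level $j$ has $h=(d/2-q)j-\frac12\log V_j$ and $\ell=0$.
- If class $i$ is sparse at level $j$, it gives a *rare* bump with $h=i-qj$ and $\ell=dj-\log\nu_i$.

A *chain* is a sequence of bumps $(j_n,h_n,\ell_n)_{n\ge1}$ in which $j_n$ and $h_n$ increase strictly, with $n^2\le h_n\le j_n$ for all large $n$. Write $s_n=j_n-h_n$ and $\Lambda_n=\ell_1+\dots+\ell_n$, and define
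$$\gamma_*=\max\Big\{0,\ \sup_{\text{chains}}\ \liminf_{n\to\infty}\frac{s_n-\Lambda_n}{s_n+h_{n+1}}\Big\},\qquad D=d+\gamma_*. \tag{4}$$

To interpret the ratio, consider the points at which the first $n$ bumps occur. There the surface has slope $2^{s_n}$. At scale $2^{-t}$ with $t=s_n+h_{n+1}$, this slope produces an oscillation equal to the height of the next bump, and about $2^{dt+s_n-\Lambda_n}$ balls are needed for a cover.

**Theorem 1.** *Let $k$ be of power type with order $q$, and let $L$ be any Lévy basis with $\beta q<d$. Then the following hold with probability one.*

*(a) $\dim Z=D$. Moreover, $\dim(Z\cap W)=D$ for every open $W\subset\mathbb S^d\times\mathbb R$ with $\lambda\{u\in U:(u,X(u))\in W\}>0$. In particular, $\dim Z_c=D$ whenever $\lambda(X>c)>0$.*

*(b) The set $(\mathbb S^d\setminus U)\times\mathbb R$ has dimension at most $D$. Hence the values assigned to $X$ outside $U$ do not matter.*

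The proof uses two facts about the number $D$: that $D\ge1+\beta q$, and that $D=\max\{d,1+q+d/2\}$ if $\sigma>0$. Both are part of Theorem 3, whose proof is deterministic and does not use Theorem 1.

**Lemma 1.** *Let $\beta<b<2$, or $b=\beta=2$. Then $\nu_i\lesssim2^{bi}$, and every bump satisfies $bh+\ell\ge(d-bq)j-C$.*

*Proof.* The first claim is clear, and it gives the second for rare bumps. If $b=2$, then $V_j$ is bounded. If $b<2$, dense classes have $i\ge dj/b-C$, so $V_j\lesssim2^{(b-2)dj/b}$. In either case typical bumps have $h\ge(d/b-q)j-C$. ∎

### 3.2. The upper bound

A typical bump is called *active* at every point. The rare bump of class $i$ and level $j$ is active at $u$ if some jump of class $i$ has its site within distance $2^{1-j}$ of $u$. The following decomposition is proved in the Appendix.

**Lemma 2.** *There are random functions $\varphi_B$, one for each bump $B=(j,h,\ell)$, and a random function $g$, with the following properties almost surely.*

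*(i) $\varphi_B(u)=0$ unless $B$ is active at $u$. For every $\delta>0$,*
$$\|\varphi_B\|_\infty+2^{-j}\operatorname{Lip}(\varphi_B)\lesssim2^{\delta(j+|h|)-h},$$
*with a random constant that does not depend on $B$.*

*(ii) Away from the sites of large jumps, $g$ is locally Hölder of every order below 1.*

*(iii) If $u$ is not the site of a large jump and $\sum_{B\text{ active at }u}2^{\delta(j+|h|)-h}<\infty$ for some $\delta>0$, then $u\in U$ and $X(u)=g(u)+\sum_B\varphi_B(u)$.*

By (ii), subtracting $g$ does not change the dimension of a graph. We therefore work with $\varphi=\sum_B\varphi_B$.

*Exceptional points.* Choose $b$ as in Lemma 1 with $bq<d$, and fix $0<\epsilon<d/b-q$. Let $E_m$ be the set of points, other than sites of large jumps, at which every active bump satisfies $h\ge\epsilon j-m$. By Lemma 1, typical bumps satisfy this inequality when $m$ is large.

Suppose that $u$ lies in no $E_m$ and is not a jump site. Then, for infinitely many $i$, it lies within distance $2^{1-i/(q+\epsilon)}$ of a site of class $i$. As $\sum_i\nu_i2^{-ia/(q+\epsilon)}<\infty$ for $a>\beta(q+\epsilon)$, the set $F=\mathbb S^d\setminus\bigcup_mE_m$ almost surely satisfies
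$$\dim F\le\beta(q+\epsilon)<d,\qquad\dim(F\times\mathbb R)\le1+\beta(q+\epsilon)\le D+\beta\epsilon. \tag{5}$$

*Oscillation.* Fix $m$ and $\eta\in(0,1)$. At a point of $E_m$, the active bumps with $a\le h<a+1$ have $j\le(a+1+m)/\epsilon$, and there are $O(1+|a|)$ of them. Lemma 2 with a sufficiently small $\delta$ shows that $E_m\subset U$ and that, for $H\ge1$,
$$\sum_{B:\,h>H}|\varphi_B(u)|\lesssim2^{-(1-\eta)H},\qquad u\in E_m. \tag{6}$$
Together with (5), this proves part (b) as $\epsilon\downarrow0$. It also shows that $\lambda(\mathbb S^d\setminus U)=0$, so $\mathbb P(u\in U)=1$ for each $u$ by isotropy.

Let $s(u,H)$ be the maximum of 0 and the values $j-h$ over bumps that are active at $u$ and have $h\le H$. Suppose that $u,u'\in E_m$ satisfy $s(u,H),s(u',H)\le s$ and lie in a common cap of radius $2^{-t}$, where $t\ge s+H$. There are $O(H^2)$ bumps with $h\le H$ that are active at $u$ or $u'$, and each has Lipschitz constant $\lesssim2^{s+\eta H/2}$. The other bumps with $h\le H$ vanish at both points. With (6), we obtain
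$$|\varphi(u)-\varphi(u')|\lesssim2^{-(1-\eta)H}. \tag{7}$$

*Choice of scale.* Fix $\gamma\in(\gamma_*,1)$; if no such $\gamma$ exists, there is nothing to prove. Put $H_r=(1+\eta)^r$. A *scheme* consists of integers $r\ge1$ and $s\ge0$ and a set $\mathcal F$ of at most $r$ rare bumps from distinct classes, subject to the following conditions. With $t=s+\lceil H_r\rceil$, the bumps in $\mathcal F$ have levels at most $t$ and classes at most $(1+q)t$, and the sum $\Lambda$ of their values $\ell$ satisfies
$$s-\Lambda\le(\gamma+\eta)t+1. \tag{8}$$
A point $u\in E_m$ *fits* the scheme if $s(u,H_r)\le s$ and all bumps in $\mathcal F$ are active at $u$.

We claim that each $u\in E_m$ fits schemes with arbitrarily large $r$. If the nondecreasing sequence $s(u,H_r)$ is bounded, take $\mathcal F=\emptyset$. Otherwise, let $r_1<r_2<\cdots$ be the indices at which it increases strictly, and choose an active bump $(j_n,h_n,\ell_n)$ that attains $s(u,H_{r_n})$. Then
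$$H_{r_n-1}<h_n\le H_{r_n},$$
and $s_n=j_n-h_n$ is positive and increasing. These bumps therefore form a chain.

By (4), for infinitely many $n$ we have $s_n-\Lambda_n\le\gamma(s_n+h_{n+1})$. For such an $n$, put $r=r_{n+1}-1$, so that $s(u,H_r)=s_n$ and $h_{n+1}\le(1+\eta)H_r$. Take $s=\lceil s_n\rceil$, and let $\mathcal F$ consist of the rare bumps among the first $n$. Their classes $h+qj$ are distinct, the bounds on levels and classes hold, and so does (8). This proves the claim.

*The cover.* For each scheme, cover the sphere by $O(2^{dt})$ caps of radius $2^{-t}$. Retain a cap if each bump in $\mathcal F$ is active somewhere in it. Distinct classes are independent, so this has probability at most $C^r2^{-\Lambda}$.

By (7), the graph of $\varphi$ over the fitting points of one cap is covered by $\lesssim2^{s+\eta t}$ balls of radius $2^{-t}$. Apart from a random factor common to all schemes, the sum of the $(d+\gamma+3\eta)$th powers of the radii thus has expectation
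$$\lesssim C^r\,2^{dt-\Lambda+s+\eta t-(d+\gamma+3\eta)t}\lesssim C^r2^{-\eta t}.$$
Since $r=O(\log t)$, there are $2^{O((\log t)^2)}$ schemes with a given $t$. The sum over all schemes is therefore finite almost surely.

By the claim, the schemes with $t\ge T$ cover the graph over $E_m$, for every $T$. This graph hence has dimension at most $d+\gamma+3\eta$. Taking the union over $m$, using (5), and letting $\gamma\downarrow\gamma_*$ and $\eta,\epsilon\downarrow0$, we obtain $\dim Z\le D$. ∎

### 3.3. The lower bound

Let $A_w(u)=\{v:w\le\theta(u,v)\le2w\}$. The next lemma is also proved in the Appendix.

**Lemma 3.** *Let $w$ be small and $\rho=\theta(u,u')>0$. If $v$ is uniform on $A_w(u)$, then $\Delta(v)=k(\theta(u,v))-k(\theta(u',v))$ has a density $\lesssim w^q\max(1,w/\rho)$.*

We combine it with the following inequality (Rogozin, 1987; Bobkov and Chistyakov, 2014). If independent real random variables have densities bounded by $m_1,\dots,m_n$, then their sum has a density bounded by
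$$\sqrt2\,(m_1^{-2}+\dots+m_n^{-2})^{-1/2}. \tag{9}$$

Projection onto the sphere gives $\dim(Z\cap W)\ge d$, so assume $\gamma_*>0$. If $\sigma>0$, Lemma 3 with $w=\rho$ shows that $X(u)-X(u')$ has an independent Gaussian component with variance $\gtrsim\rho^{d-2q}$. The remark after (3) then gives the required bound $1+q+d/2$.

From now on let $\sigma=0$. Fix $0<\gamma<\gamma'<\gamma_*$ and a chain with
$$s_n-\Lambda_n\ge\gamma'(s_n+h_{n+1})\quad\text{for all large }n. \tag{10}$$

*Weights.* If the $n$th bump is rare, let $J_n$ consist of its class. If it is typical, let $J_n$ be a finite set of dense classes that carries at least half of $V_{j_n}$. Label the jumps independently, using label $n$ with probability $\pi_n=1/(n(n+1))$. Let $\Pi_n$ consist of the jumps with label $n$ and class in $J_n$, and let $\Pi_0$ consist of all others. These Poisson processes are independent, and $\Pi_n$ is finite for $n\ge1$.

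Put $w_n=2^{-j_n}$ and $x_n=2^{-h_n-qj_n}$. All jumps in $\Pi_n$ have $|z|\le x_n$. Define
$$R_n(A)=\sum_{(v,z)\in\Pi_n,\ v\in A}z^2,\qquad e_n=\mathbb ER_n(A_{w_n}(u)),\qquad M_n(u)=\frac{R_n(A_{w_n}(u))}{e_n}.$$
For both kinds of bump, $e_n\asymp\pi_n2^{-\ell_n}x_n^2$.

*Two-point estimates.* Let $\rho=\theta(u,u')>0$, $P_n=M_n(u)M_n(u')$ and $S_n=\sum_{\Pi_n}z\Delta(v)$. We show that, for large $n$ and any interval $I$ of length $y$,
$$\rho\le4w_n:\qquad1\le\mathbb EP_n\lesssim\pi_n^{-1}2^{\ell_n},\qquad\mathbb E[P_n;S_n\in I]\lesssim\pi_n^{-1}2^{\ell_n-s_n}\,y/\rho, \tag{11}$$
$$\rho>4w_n:\qquad\mathbb EP_n=1,\qquad\mathbb E[P_n;S_n\in I]\lesssim\pi_n^{-1}2^{h_n}\,y. \tag{12}$$

Drop the index $n$, and write $R=R(A_w(u))$ and $R'=R(A_w(u)\cup A_w(u'))$. Condition on the jumps outside $A_w(u)$ and on the number and sizes of those inside. This fixes $R$ and $R'$, while the sites inside remain independent and uniform. On $\{R>0\}$, Lemma 3 and (9) bound the conditional density of $S$ by $Cw^q\max(1,w/\rho)R^{-1/2}$.

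Suppose that $\rho\le4w$. The weights have nonnegative covariance, so $\mathbb EP\ge1$. Moreover, $P\le RR'/e^2$ and $\mathbb ER'^2\lesssim e^2+ex^2\lesssim ex^2$. Thus $\mathbb EP\lesssim x^2/e$, and by the Cauchy–Schwarz inequality
$$\mathbb E[P;S\in I]\lesssim\frac{yw^{q+1}}{\rho}\,\frac{\mathbb E[R^{1/2}R']}{e^2}\lesssim\frac{yw^{q+1}}{\rho}\,\frac xe.$$
Since $w^{q+1}/x=2^{-s}$, this proves (11).

If $\rho>4w$, then $M(u')$ is independent of the jumps in $A_w(u)$. Hence $\mathbb EP=1$ and $\mathbb E[P;S\in I]\lesssim yw^q\,\mathbb ER^{1/2}/e$. For a typical bump, use $\mathbb ER^{1/2}\le e^{1/2}$. For a rare bump, use $R^{1/2}\le2R/x$. Since $w^q/x=2^h$, either case gives (12).

*A random measure.* Fix a large $n_0$. Let $\mathbb Q_u$ be the product of the laws of $\Pi_0,\Pi_1,\dots$ in which the $n$th factor is weighted by $M_n(u)$ for each $n\ge n_0$. For $u\ne u'$, define $\mathbb Q_{u,u'}$ in the same way with weights $P_n$.

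If $\rho>4w_{n_0}$, the total mass $|\mathbb Q_{u,u'}|$ equals 1. If $4w_{n+1}<\rho\le4w_n$ with $n\ge n_0$, then (11) and (12) give
$$|\mathbb Q_{u,u'}|\le T_n:=2^{\Lambda_n+Cn\log(n+1)}.$$
The increment $X(u)-X(u')$ is the sum of $S_n$ and a function of the other Poisson processes, and likewise with $S_{n+1}$. Applying (11) to $\Pi_n$, or (12) to $\Pi_{n+1}$, therefore yields
$$\mathbb Q_{u,u'}\big(u,u'\in U,\ |X(u)-X(u')|\le y\big)\le T_n\,y\,\min\big(2^{-s_n}/\rho,\ 2^{h_{n+1}}\big). \tag{13}$$

By (10), $\Lambda_n\le(1-\gamma')j_n$. As $j_n\ge n^2$, it follows that
$$\iint\big(|\mathbb Q_{u,u'}|-1\big)\,\lambda(\mathrm du)\lambda(\mathrm du')\lesssim\sum_{n\ge n_0}T_nw_n^d<\infty. \tag{14}$$
The measures $\prod_{n=n_0}^lM_n(u)\,\lambda(\mathrm du)$ thus form an $L^2$-bounded martingale in $l$. Almost surely they converge weakly to a random measure $\mu$, and their integrals of continuous functions converge in $L^2$. For nonnegative measurable random functions $\Phi$,
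$$\mathbb E\int\Phi\,\mathrm d\mu=\int\mathbb Q_u[\Phi(u)]\,\lambda(\mathrm du),\qquad\mathbb E\iint\Phi\,\mathrm d\mu\,\mathrm d\mu=\iint\mathbb Q_{u,u'}[\Phi(u,u')]\,\lambda(\mathrm du)\lambda(\mathrm du'). \tag{15}$$
Indeed, let $\Phi$ be a product of continuous functions on the sphere and the indicator of an event that depends on finitely many $\Pi_n$. Then (15) follows from $L^2$ convergence and dominated convergence, using (14). The general case follows by a monotone class argument.

Pairs with $\rho>4w_{n_0}$ make a finite contribution to $\mathbb EI_\gamma(\mu)$. By (3), (13) and (15), the other pairs contribute at most a constant times
$$\sum_{n\ge n_0}T_n\int_0^\infty\rho^{-\gamma}\min\big(2^{-s_n}/\rho,\,2^{h_{n+1}}\big)\,\mathrm d\rho\lesssim\sum_{n\ge n_0}T_n2^{-s_n+\gamma(s_n+h_{n+1})}.$$
By (10), the $n$th term on the right is at most $2^{Cn\log(n+1)-(\gamma'-\gamma)j_n}$. Hence $I_\gamma(\mu)<\infty$ almost surely.

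*Localisation.* Let $N$ be the smallest class in $\bigcup_{n\ge n_0}J_n$. Then $N\to\infty$ as $n_0\to\infty$, and $X_N$ does not depend on the processes $\Pi_n$ with $n\ge n_0$.

By the Mecke formula (Last and Penrose, 2018, Theorem 4.1), the configuration under $\mathbb Q_u$ is an ordinary one with one independent jump $(v_n,z_n)$ added for each $n\ge n_0$. Here $v_n\in A_{w_n}(u)$ and $|z_n|\le x_n$, so this jump adds $O(2^{-h_n})$ to $X(u)$. These terms are summable. By (15), $\mu$ is therefore carried by $U$, and for each $\delta>0$,
$$\mathbb E\mu(|X-X_N|\ge\delta)\to0\quad\text{as }n_0\to\infty. \tag{16}$$

Let $O$ be an open cap and $I'$ an open interval with $\delta$-neighbourhood $I$. Put $O_N=\{u\in O:X_N(u)\in I'\}$. By (14) and (15), $\mathbb E(\mu(O_N)-\lambda(O_N))^2\to0$. By Fatou's lemma,
$$\liminf\lambda(O_N)\ge\lambda\{u\in O:X(u)\in I'\}.$$
Combine these facts with (16). Within the event that the right-hand side is positive, the probability that $\mu\{u\in O:X(u)\in I\}=0$ tends to zero. Thus $\dim(Z\cap(O\times I))\ge d+\gamma$ almost surely on that event. Countably many choices of $O,I',\delta$ and $\gamma$ complete the proof of Theorem 1. ∎

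**Remark.** The measure $\mu$ may be singular, but the lower bound is not an artefact of the chosen version. Under $\mathbb Q_u$, the field is approximately continuous at $u$.

For the ordinary configuration this follows from the Lebesgue–Denjoy theorem and isotropy. The $n$th added term is $O(2^{-h_n/2})$ outside the cap of radius $2^{-h_n/(2q)}w_n$ about $v_n$, and the union of these caps has density zero at $u$. So the points of $Z$ used in the proof are determined by the values of $X$ almost everywhere.

## 4. Isotropic kernels

### 4.1. Von Mises–Fisher kernel

The kernel $k(\theta)=\mathrm e^{a\cos\theta}$ is Lipschitz. The argument for $g$ in Appendix A.1 shows that $X$ is Hölder of every order below 1. The surface therefore has dimension $d$ under every basis.

### 4.2. Uniform kernel

We embed the uniform kernel, $\kappa=0$, in the family
$$k(\theta)=(r-\theta)^\kappa\,\mathbf 1(\theta\le r),\qquad0\le\kappa<1,\quad0<r\le\pi/2. \tag{17}$$
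These kernels give bounded particles $Y_c=\{yu:u\in\mathbb S^d,\ 0\le y\le\max(c,X(u))\}$. We can thus treat the full topological boundary, including the radial walls that jumps create.

**Theorem 2.** *Let $k$ be given by (17), and suppose that $\beta\le1$ or that $L$ is regular. Almost surely, $X$ is defined everywhere and bounded. If $\lambda(X>c)>0$, then*
$$\dim\partial Y_c=\max\{d,\ d+1-\kappa-1/\beta\},$$
*where $1/0=\infty$.*

The proof is given in the Appendix.

### 4.3. Power kernel

The kernel $k(\theta)=(\theta/\pi)^{-q}-1$ of Hansen et al. (2015) is of power type, and so is $\theta^{-q}\mathrm e^{-a\theta}$. For all such kernels we can evaluate (4).

**Theorem 3.** *If $\beta q<d$, then*
$$\max\{d,\,1+\beta q\}\le D\le\max\Big\{d,\ d+1-\frac{d-\beta q}{\max(1,\beta)}\Big\}. \tag{18}$$

*(a) If $\beta\le1$, then $D=\max\{d,1+\beta q\}$.*

*(b) If $\beta>1$ and $L$ is regular, then $D=\max\{d,d+1+q-d/\beta\}$.*

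*(c) For each $\beta\in(1,2)$, there is a basis with index $\beta$ and $D=\max\{d,1+\beta q\}$.*

*Proof.* By Lemma 1, a bump with $h\ge0$ satisfies
$$h+\ell\ge\frac{(d-bq)j-C}{\max(1,b)}.$$
In (4), the numerator is at most $j_n-h_n-\ell_n$ and the denominator is at least $j_n$. Letting $b\downarrow\beta$ gives the upper bound in (18).

To prove (b), let $h(j)$ be the height exponent of the typical bump of level $j$, and put $H=d/\beta-q$. We claim that $h(j)/j\to H$. This is clear if $\sigma>0$. Otherwise, fix $\delta>0$ and put $N=\lceil(1+\delta)dj/\beta\rceil$. For large $j$, regularity provides a class $i<N$ with $\nu_i\ge2^{dj}$. Thus $V_j\ge4^{-N}2^{dj}$ and $h(j)\le N-qj$. Lemma 1 gives the matching lower bound.

If $H<1$, let $j_{n+1}$ be the least $j\ge j_n+n^2$ with $h(j)>h(j_n)$. This defines a chain of typical bumps with $j_{n+1}/j_n\to1$, whose ratio in (4) tends to $1-H$. Part (b) follows, and with it the lower bound in (18) when $\sigma>0$.

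Now let $\sigma=0$ and $\beta>0$. Choose classes with $(\log\nu_{i_n})/i_n\to\beta$ and $i_n\ge n(i_1+\dots+i_{n-1})+n^3$. Let $j_n$ be the largest integer with $i_n-qj_n\ge(1+q)n^2$. Since $\beta q<d$, class $i_n$ is sparse at level $j_n$ for large $n$. The resulting rare bumps form a chain with
$$h_{n+1}=o(j_n),\qquad\Lambda_n=(d-\beta q+o(1))j_n.$$
Its ratio tends to $1-d+\beta q$. This proves the lower bound in (18), which is trivial when $\beta=0$. Part (a) follows.

For (c), let $\nu$ put mass $2^{\beta i}$ at $2^{-i}$ for $i=1!,2!,3!,\dots$. Assign to each bump a class $\iota$: its own class if it is rare, and the smallest dense class if it is typical. A typical bump has $j\le\beta\iota/d$ and
$$h=(d/2-q)j+(1-\beta/2)\iota+O(1).$$
Checking the endpoints $j=0$ and $j=\beta\iota/d$ shows that $h\gtrsim\iota$ for large $\iota$.

Suppose that a chain has lower limit in (4) greater than $\max(0,1-d+\beta q)$. Then $h_{n+1}\lesssim j_n\lesssim\iota_n$. In particular $\iota_n\to\infty$, so $\iota_{n+1}>\iota_n$ infinitely often, and along these indices $h_{n+1}=o(\iota_{n+1})$. The bump with index $n+1$ is then rare, with $\ell_{n+1}=(d-\beta q+o(1))j_{n+1}$. The ratio at that index is at most $\max(0,1-d+\beta q)+o(1)$, a contradiction. ∎

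## 5. Examples

### 5.1. Spatial and planar particles

Table 1 lists the dimensions for standard bases. The first row recovers the values of Hansen et al. (2015).

**Table 1.** Hausdorff dimension of the particle surface.

| Basis | $\beta$ | Power kernel on $\mathbb S^2$, $q<1$ | Power kernel on $\mathbb S^1$, $q<\frac12$ | Uniform kernel on $\mathbb S^2$ |
|---|---|---|---|---|
| Gaussian | $2$ | $2+q$ | $\frac32+q$ | $\frac52$ |
| Stable or tempered stable | $\beta\in(1,2)$ | $\max\{2,3+q-2/\beta\}$ | $2+q-1/\beta$ | $3-1/\beta$ |
| Normal inverse Gaussian | $1$ | $2$ | $1+q$ | $2$ |
| Inverse Gaussian | $\frac12$ | $2$ | $1+q/2$ | $2$ |
| Gamma or Poisson | $0$ | $2$ | $1$ | $2$ |

For a given kernel, all nondegenerate bases with finite variance produce the same correlation function. Under the power kernel on $\mathbb S^2$, its fractal index is $\alpha=2-2q$. By (18), the Gaussian relation $D=3-\alpha/2$ fails for every basis with $\beta<2$.

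Moreover, every nonnegative basis has $\beta\le1$. For $q<1$, all such bases therefore give surfaces of dimension exactly 2.

### 5.2. Linear fractional stable motion

Let $L$ be a symmetric $\alpha$-stable basis on the line, where $0<\alpha<2$, and let $0<H<1$. Linear fractional stable motion is the $H$-self-similar process
$$X(t)=\int\big(f(t-v)-f(-v)\big)\,L(\mathrm dv),\qquad f(x)=b_+x_+^{H-1/\alpha}+b_-x_-^{H-1/\alpha},$$
where $(b_+,b_-)\ne(0,0)$. We define it pathwise, as in Section 2. For $H>1/\alpha$ it is continuous, and its graph has dimension $2-H$ (Ayache et al., 2009). For $H<1/\alpha$ it is unbounded on every interval (Maejima, 1983).

**Corollary 1.** *If $H<1/\alpha$, then almost surely the graph of $X$ over every interval of positive length has Hausdorff dimension*
$$2-\min(1,\alpha)\,H.$$

*Proof.* Put $q=1/\alpha-H$, so that $\alpha q<1$. By reflection, assume $b_+\ne0$. Let $\psi$ be smooth, supported in $(-1,1)$, and equal to 1 near 0.

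On a unit interval, $X$ differs from $\int(f\psi)(t-v)L(\mathrm dv)$ by a function that is Hölder of every order below 1. Indeed, $f(1-\psi)$ has derivative $O((1+|x|)^{-q-1})$, so the argument for $g$ in Appendix A.1 applies to the jumps with $|z|\le1$. The other jumps satisfy $\sum|z|(1+|v|)^{-q-1}<\infty$, because $q>0$ and $\alpha(q+1)>1$.

The localised process can be viewed as a field on the circle whose kernel is rotation invariant but possibly asymmetric. Symmetry entered the proof of Theorem 1 only through Lemma 3, and that lemma is needed for just one of the two orderings of $u$ and $u'$. Take $A_w(u)=[u-2w,u-w]$ and let $u$ precede $u'$. On this interval $\Delta$ is monotone, with $|\Delta'|\gtrsim w^{-q-1}\min(1,\rho/w)$, which gives Lemma 3. Now apply Theorems 1 and 3 with $d=1$ and $\beta=\alpha$. ∎

For $\alpha<1$, the dimension is thus strictly larger than the value $2-H$ suggested by self-similarity.

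## 6. Discussion

We have determined the Hausdorff dimension of Lévy particle surfaces under power-type kernels, with no regularity assumption on the Lévy measure. Hall and Roy (1994) observed that the relation between fractal index and dimension can break down for non-Gaussian processes. For kernel smoothings with a power singularity, Theorem 1 identifies what replaces it.

The results bear on modelling. Choosing $q$ to match a target dimension through the correlation function is valid for a Gaussian basis, but has no effect on the dimension under a gamma basis. The rough appearance of simulated gamma particles does not reflect a fractal surface in the sense of Hausdorff dimension. Bounded pure jump particles with any prescribed dimension in $[d,d+\frac12)$ are available from Theorem 2.

We have not treated the boundary case $\beta q=d$, or the kernels (17) under irregular bases with $\beta>1$. Exact Hausdorff measure functions and the estimation of $D$ from data also remain open.

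## Appendix A. Technical proofs

### A.1. Proof of Lemma 2

Choose a smooth $\chi$ supported in $[\frac12,2]$ with $\sum_{j\in\mathbb Z}\chi(2^j\theta)=1$ for $\theta>0$. For a large $j_0$ and $j\ge j_0$, put
$$K_j(u,v)=k(\theta)\chi(2^j\theta),\qquad\theta=\theta(u,v).$$
Then $|\nabla_u^mK_j|\lesssim2^{(q+m)j}$ for $m\le2$, and $K^\circ=k-\sum_jK_j$ is Lipschitz. For bumps of level below $j_0$, set $\varphi_B=0$.

*Rare bumps.* For the rare bump of class $i$ and level $j$, let $\varphi_B(u)=\sum zK_j(u,v)$, summed over the jumps of class $i$. The number of these jumps in a cap of radius $2^{3-j}$ is Poisson with bounded mean. By a union bound over $O(2^{dj})$ caps and the Borel–Cantelli lemma, all these numbers are almost surely $O(i+j)$. As $i=h+qj$, this proves (i) for rare bumps.

*Typical bumps.* Let $\varphi_B^N$ be the integral of $K_j$ against the Gaussian noise and the compensated jumps of the dense classes $i<N$. For $m\le2$, the components of $\nabla^m\varphi_B^N(u)$ are centred and infinitely divisible, with variance $\lesssim4^{mj-h}$. Each jump contributes $O(2^{mj-h})$, because $4^{-i}\le2^{-dj}V_j$ for dense classes. The moment–cumulant formula gives, for even $p$,
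$$\mathbb E|\nabla^m\varphi_B^N(u)|^p\lesssim2^{(mj-h)p}.$$
Thus $(\varphi_B^N)_N$ is an $L^p$-bounded martingale in the reflexive Sobolev space $W^{2,p}(\mathbb S^d)$. It converges almost surely, and we call its limit $\varphi_B$. For $p>d$, Morrey's inequality on caps of radius $2^{-j}$ and Doob's inequality give
$$\mathbb E\sup_N\big(\|\varphi_B^N\|_\infty+2^{-j}\operatorname{Lip}(\varphi_B^N)\big)^p\lesssim2^{dj-hp}.$$
Taking $p>d/\delta$ and applying the Borel–Cantelli lemma proves (i), uniformly in $N$.

*The remainder.* Let $g_N$ be the integral of $K^\circ$ against the Gaussian noise and the compensated jumps of classes $i<N$. The same argument in $W^{1,p}$, for every even $p$, shows that $g_N$ converges uniformly to a function that is Hölder of every order below 1.

The field $X_N$ is the sum of $g_N$, the contribution of the large jumps, the functions $\varphi_B^N$ of the typical bumps, the functions $\varphi_B$ of the rare bumps of classes $i<N$, and a constant $c_N'$. It remains to show that $c_N'$ converges.

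By isotropy, the compensator of $K_j$ in class $i$ is a constant $a_{ij}$, and $|a_{ij}|\lesssim2^{-i}\nu_i2^{(q-d)j}$. If $q<d$, then $c_N'$ consists of the drift term and the terms $-a_{ij}$ with $i<N$ sparse at level $j$. If $q\ge d$, it consists of the terms $a_{ij}$ with $i<N$ dense at level $j$, and the compensators of $K^\circ$. The latter are summable because $\beta<1$.

In both cases, the sum of the relevant $|a_{ij}|$ over $j$ is
$$\lesssim(1+i)\,2^{-i}\nu_i^{q/d}.$$
This is summable in $i$, because $\beta q<d$. Hence $c_N'$ converges.

Let $g$ be the sum of $\lim g_N$, $\lim c_N'$ and the contribution of the large jumps. Then (ii) holds, and (iii) follows by dominated convergence. ∎

### A.2. Proof of Lemma 3

We have $|k'(\theta)|\lesssim\theta^{-q-1}$ almost everywhere. Let $R$ be a large constant, and suppose first that $\rho\ge Rw$. Along each geodesic ray from $u$, the function $\Delta$ is monotone within $A_w(u)$, with derivative $\gtrsim w^{-q-1}$ in absolute value. Polar coordinates give the density bound $Cw^q$.

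Now let $\tau=\rho/w\le R$. Suppose that the cap of radius $w/4$ about $u'$ meets $A_w(u)$. On this cap, $\theta(u,v)\ge w/2$ and $\theta(u',v)\le w/4$. The same argument with rays from $u'$ shows that the cap contributes $O(w^q)$ to the density.

For the rest of $A_w(u)$, write $v=\exp_u(wx)$ and $u'=\exp_u(w\tau e)$, where $|e|=1$. Put $f(x)=|x|^{-q}$. As $w\downarrow0$,
$$w^qk\big(\theta(\exp_u(wx),\exp_u(wy))\big)\to f(x-y)$$
in $C^2$, locally uniformly off the diagonal. Consider the compact set of $(x,\tau)$ given by $\frac12\le|x|\le3$, $|x-\tau e|\ge\frac18$ and $0\le\tau\le R$. On this set, the gradient of $F(x)=w^q\Delta(v)/\tau$ converges uniformly to
$$\frac{\nabla f(x)-\nabla f(x-\tau e)}{\tau},$$
which is read as $\nabla^2f(x)e$ at $\tau=0$. The limit is continuous. It never vanishes, because $\nabla f$ is injective and $\nabla^2f$ is nonsingular.

For small $w$, the rest of the annulus can therefore be covered by a bounded number of small cubes, on each of which some partial derivative of $F$ has constant sign and is bounded away from zero. By Fubini's theorem, each cube makes a bounded contribution to the density of $F$. Its contribution to the density of $\Delta$ is thus $O(w^q/\tau)$. ∎

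### A.3. Proof of Theorem 2

*Upper bound.* Let $b\in[1,2]$ satisfy $b>\beta$ or $b=2$. For a cap $Q$ with centre $u_0$ and radius $\delta$, put
$$F(v)=\sup_{u\in Q}|k(\theta(u,v))-k(\theta(u_0,v))|.$$
Then $F\lesssim\delta^\kappa$ where $|\theta(u_0,v)-r|\le2\delta$, and $F\lesssim\delta|\theta(u_0,v)-r|^{\kappa-1}$ elsewhere. Hence
$$\|F\|_{L^b(\lambda)}\lesssim\delta^{\min(1,\kappa+1/b)}\log(1/\delta).$$

The functions $v\mapsto k(\theta(u,v))$ are obtained by applying a fixed monotone function to linear functions of $v$. They form a VC-subgraph class, and this remains true after subtracting a fixed function and multiplying by $z$ (van der Vaart and Wellner, 1996, Lemmas 2.6.15 and 2.6.18). For such a class, the expected supremum of a Rademacher or Gaussian sum is at most a constant times the $L^2$ norm of the envelope (ibid., Theorem 2.6.7 and Corollary 2.2.8).

Symmetrising the compensated Poisson integral, we find that the jumps with $|z|\le1$ contribute to the expected oscillation of $X_N$ on $Q$ at most a constant times
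$$\mathbb E\Big(\sum z^2F(v)^2\Big)^{1/2}\le\Big(\mathbb E\sum|z|^bF(v)^b\Big)^{1/b}\lesssim\|F\|_{L^b(\lambda)},$$
uniformly in $N$. The Gaussian part, if present, obeys the same bound with $b=2$. Conditionally on their number and sizes, the large jumps contribute $O(\|F\|_{L^1(\lambda)})$.

With a constant envelope and $b=2$, the same estimate and Doob's inequality show that $X_N$ converges uniformly. So $X$ is defined everywhere and bounded.

Cover the sphere by $O(\delta^{-d})$ open caps of radius $\delta$. The part of $\partial Y_c$ in the directions of a cap $Q$ is covered by $O(1+\delta^{-1}\operatorname{osc}_QX)$ balls of radius $\delta$. Fatou's lemma gives
$$\dim\partial Y_c\le d+1-\min(1,\kappa+1/b).$$
Now let $b$ decrease to $\max(1,\beta)$.

*Lower bound.* The bound $d$ is trivial, so assume that $\beta>1$ and that $L$ is regular. Let
$$\Psi(\zeta)=\tfrac12\sigma^2\zeta^2+\int(1-\cos\zeta z)\,\nu(\mathrm dz).$$
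For every $0<b<\beta$, we have $\Psi(\zeta)\gtrsim|\zeta|^b$ for large $|\zeta|$. If $\sigma=0$, this follows from regularity on restricting the integral to $|\zeta|^{-1-\delta}<|z|\le|\zeta|^{-1}$ with $\delta$ small.

Let $\rho=\theta(u,u')$ be small. Consider the points $v$ with $r-\rho/4\le\theta(u,v)\le r-\rho/8$ whose direction from $u$ is within $\pi/4$ of the direction opposite to $u'$. They have measure $\gtrsim\rho$ and satisfy $\theta(u',v)>r$, so $\Delta(v)\gtrsim\rho^\kappa$ there. Consequently,
$$\big|\mathbb E\,\mathrm e^{\mathrm i\xi(X(u)-X(u'))}\big|=\exp\Big(-\int\Psi(\xi\Delta)\,\mathrm d\lambda\Big)\le\exp\big(-\rho\,|\xi\rho^\kappa|^b/C\big)$$
whenever $|\xi|\rho^\kappa\ge C$. By Fourier inversion, the increment has density $\lesssim\rho^{-\kappa-1/b}$.

The boundary $\partial Y_c$ contains the points $X(u)u$ with $X(u)>c$. The remark after (3) thus gives $\dim\partial Y_c\ge d+1-\kappa-1/b$. Letting $b\uparrow\beta$ completes the proof. ∎
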